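\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\aI}{\mathcal{I}}
\newcommand{\aJ}{\mathcal{J}}
\newcommand{\aH}{\mathcal{H}}
\newcommand{\aU}{\mathcal{U}}
\newcommand{\sma}{\wedge}
\newcommand{\iso}{\cong}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Geometric fixed points of commutative ring spectra]
{Geometric fixed points of commutative ring spectra: a short proof}
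\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blumberg and Mandell showed that, for a suitable model structure, the
point-set geometric fixed points of a cofibrant commutative ring
$G$-spectrum have the correct homotopy type.  We give a short proof for
all compact Lie groups.  It needs no flatness theorem and no homotopy
invariance theorem for symmetric powers or norms.  The same method
proves their multiplicative tom Dieck splitting.
\end{abstract}

\maketitle

\section{Introduction}

Geometric fixed points are among the most useful invariants in
equivariant stable homotopy theory.  The point-set model $\Phi^H$ of
Mandell and May~\cite[V\S4]{MM} is lax symmetric monoidal, so it takes
commutative ring $G$-spectra to commutative ring $WH$-spectra, where
$WH$ is the Weyl group of $H<G$.  However, it does not preserve weak
equivalences.  For $G$-spectra this is repaired by cofibrant
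approximation.  For commutative rings the usual cofibrant objects are
not good enough (Example~\ref{ex:fail}).  Blumberg and Mandell solved
this problem with the following theorem, the central result
of~\cite{BM}.

\begin{main}[{\cite[Theorem~E]{BM}}]\label{main:model}
For a compact Lie group $G$ and a finite set $\aH$ of closed subgroups,
commutative ring $G$-spectra admit a model structure, with the genuine
weak equivalences, such that the following hold for all $H\in\aH$.
\begin{enumerate}
\item If $R$ is cofibrant and $X\to R$ is a cofibrant approximation in
the standard or positive stable model structure on $G$-spectra, then
$\Phi^HX\to\Phi^HR$ is a genuine weak equivalence of $WH$-spectra.
\item $\Phi^H$ preserves weak equivalences between cofibrant objects.
\end{enumerate}
\end{main}

Thus $\Phi^H$ has a left derived functor $L\Phi^H$ on commutative
rings, and it lifts the derived functor on $G$-spectra.  The leading
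application in~\cite{BM} computes it on rings with trivial action.

\begin{main}[{\cite[Theorem~A]{BM}}]\label{main:tds}
Let $G$ be finite, and let $L\epsilon^*$ be the left derived functor of
giving a commutative ring spectrum the trivial $G$-action.  In the
homotopy category of commutative ring spectra there is a natural
isomorphism
\[
L\Phi^G(L\epsilon^*R)\simeq R\otimes^L\coprod_{(K)}BWK,
\]
where $(K)$ runs over the conjugacy classes of subgroups of $G$.
\end{main}

The proofs in~\cite{BM} go through a theory of generalized orbit
desuspension spectra.  For Theorem~\ref{main:model}, one enlarges the
class of cofibrant $G$-spectra to include symmetric powers, proves that
the new cells are flat \cite[V.2.9]{BM}, and proves that their
symmetric powers are derived \cite[V.2.8]{BM}.  The last step uses the
Hill--Hopkins--Ravenel diagonal.  The later generalization of
Theorem~\ref{main:tds} in~\cite{BM2} rests on the same theory.  We know
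of no other proofs.

We replace this theory with three observations.
\begin{enumerate}
\item The model structure can be transferred in one step along a shift
functor, by the path object argument.  This requires no information
about symmetric powers.
\item A cell attachment of commutative rings is a split bar
construction.  This reduces both theorems to free rings.  No smash
product is ever derived, so flatness plays no role.
\item $\Phi^H$ is a levelwise quotient of a homotopically correct
functor $\Theta$.  On the relevant symmetric powers, the quotient map
has a section, obtained by embedding a vector bundle in a trivial one,
and a linear homotopy shows that the section is a homotopy inverse.
\end{enumerate}

Several ingredients are borrowed.  From~\cite{BM} we take the choice of
cells, whose representations contain the regular representation of
$\pi_0H$, the role of faithful actions on twisted fixed points, and the
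bookkeeping by finite $G$-sets in Section~\ref{sec:tds}.  Our
Lemma~\ref{lem:key} corresponds to special cases of
\cite[V.2.4, V.2.7]{BM}.  We prove it directly and use no result
of~\cite{BM}.  The monoidal fibrant replacement is due to
Kro~\cite{Kro}, and equivariantly to Blumberg and
Mandell~\cite[2.1]{BMK}.  The path object argument is Quillen's
(see~\cite[2.3--4]{SS}), and the bar construction description of cells
comes from~\cite[VII\S3]{EKMM}.  The functor $\Theta$ is a variant of
Schwede's model $U\mapsto X(U\otimes\bR[G])^G$; see
also~\cite[\S II.2]{NS}.  Wimmer~\cite{Wimmer} compares that model with
$\Phi^G$ on cofibrant spectra and equips it with point-set norm maps.
We do not treat the cyclotomic results of~\cite{BM} or its supplementary
results on smash products.

Sections~\ref{sec:model}--\ref{sec:proofs} prove
Theorem~\ref{main:model}, and Section~\ref{sec:tds} proves
Theorem~\ref{main:tds}.

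\subsection*{Technical conventions}
Spaces are compactly generated weak Hausdorff, subgroups are closed, and
representations are orthogonal.  ``$G$-spectrum'' means orthogonal
$G$-spectrum, ``ring'' means commutative ring $G$-spectrum, and weak
equivalences are the genuine ones.  Telescopes are reduced.

We write $\aI(V,U)$ for the space of linear isometric embeddings, and
$\aJ(V,U)$ for the Thom space of pairs $(f,u)$ with $f\in\aI(V,U)$ and
$u\perp f(V)$.  We put
\[
F_VA=\aJ(V,-)\sma A,\qquad \sh^WX=X(-\oplus W),\qquad
\bP X=\bigvee_{n\ge0}X^{(n)}/\Sigma_n,
\]
where $X^{(n)}$ is the smash power.  We use the following standard facts.
\begin{itemize}
\item $G$-spectra have a topological stable model structure, whose
generating cofibrations are the maps
$F_V(G/K\times\partial D^m)_+\to F_V(G/K\times D^m)_+$ and whose fibrant
objects are the $\Omega$-$G$-spectra.  The domains of its generating
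cofibrations and acyclic cofibrations are compact.  Positive cofibrant
objects are cofibrant \cite[III\S\S4--5]{MM}.
\item Homotopy groups commute with wedges and with sequential colimits
along h-cofibrations.  An h-cofibration gives a long exact sequence, and
the gluing lemma holds \cite[III.3.5]{MM}.  The functors $\Sigma^V$ and
$\sh^V$ preserve and reflect weak equivalences \cite[3.1.25]{Schwede}.
An inclusion of complete universes induces an isomorphism on the
colimits defining homotopy groups.
\item Fixed points of based spaces commute with wedges, smash products,
pushouts along closed embeddings, and sequential colimits of closed
embeddings \cite[III.1.6]{MM}.
\item Every representation of a subgroup embeds in a representation of
$G$ \cite[III.4.5]{BtD}.  Every $G$-vector bundle over a compact
Hausdorff space embeds in a product bundle \cite[2.4]{Segal}; by polar
decomposition, the embedding can be taken to be isometric.
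\end{itemize}

\section{Shifted model structures and cell attachments}\label{sec:model}

In this section we construct the model structure and reduce questions
about its cofibrant objects to free rings.  Fix a $G$-representation $W$
with $W^G\ne0$.

A $G$-spectrum is \emph{$W$-elementary} if it is a wedge of spectra
$F_V(G/K\times L)_+$, where each $V$ contains a copy of $W$ and each $L$
is a point or a possibly empty sphere.  A \emph{cell attachment} is a
pushout of rings $R\to R\sma_{\bP A}\bP B$, where $A\to B$ is a wedge of
generating cofibrations in which each $V$ contains a copy of $W$.  Note
that $B$ is then the mapping cylinder of a map $A\to C$ of
$W$-elementary spectra, namely the one induced by $\partial D^m\to*$.

\begin{thm}\label{thm:model}
Rings have a topological model structure, the \emph{$W$-model
structure}, with the genuine weak equivalences, in which $f$ is a
fibration when $\sh^Wf$ is a stable fibration.  Every cofibrant object
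is a retract of the colimit of a sequence
$\bS=R^0\to R^1\to\dotsb$ of cell attachments.
\end{thm}

For $W=\bR$ this is the usual positive model structure.  The proof needs
two lemmas.  Call a simplicial $G$-spectrum \emph{split} if each
latching map is the inclusion of a wedge summand.  Its realization is
then built by attaching the complementary summands, smashed with
$\Delta^k_+$, along h-cofibrations.  By the gluing lemma, a degreewise
weak equivalence of split simplicial $G$-spectra realizes to a weak
equivalence (compare \cite[X.2.4]{EKMM}).

\begin{lem}\label{lem:bar}
Let $B$ be the mapping cylinder of a map $A\to C$, and let $R$ be a ring
under $\bP A$.  Then $R'=R\sma_{\bP A}\bP B$ is the realization of a
simplicial ring
\[
R_k=R\sma\bP(A^{\vee k}\vee C)
\]
that is split as a simplicial $G$-spectrum.  The map $R\to R'$ is an
h-cofibration.
\end{lem}

\begin{proof}
The cylinder is the realization of $[k]\mapsto A\vee A^{\vee k}\vee C$.
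Smash products and colimits commute with realization, so $R'=|R_\bullet|$.
We have $R_k=R\sma(\bP A)^{(k)}\sma\bP C$, and the degeneracies insert
units.  Since the unit $\bS\to\bP A$ is the inclusion of a wedge
summand, $R_\bullet$ is split.  Finally, $R$ is a wedge summand of the
zero skeleton $R_0$.
\end{proof}

\begin{lem}[\cite{Kro}, {\cite[2.1]{BMK}}]\label{lem:fib}
There are a lax symmetric monoidal functor $\Xi$ on $G$-spectra and a
monoidal natural weak equivalence $\eta\colon X\to\Xi X$ such that
$\sh^W\Xi X$ is an $\Omega$-$G$-spectrum.
\end{lem}

\begin{proof}
Exhaust a complete universe $\aU$ by $0=V_0\subset V_1\subset\dotsb$ and
put
\[
\Xi_nX(U)=\Omega^{U\otimes V_n}X(U\oplus U\otimes V_n).
\]
Smashing maps together makes each $\Xi_n$ lax symmetric monoidal,
compatibly with the stabilization maps $\Xi_n\to\Xi_{n+1}$.  Let $\Xi X$
be the telescope, with pairing $(x,s)(y,t)=(xy,\max(s,t))$, where $s,t$
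are the telescope coordinates.  Let $\eta$ be the inclusion of
$\Xi_0X=X$.

Suppose $U^G\neq0$.  For any $U'$, the group
$\pi_k^K(\Omega^{U'}\Xi X(U\oplus U'))$ is $\pi_k^K(\sh^UX)$ computed in
the complete universe $U'\oplus(U\oplus U')\otimes\aU$.  On these groups
the map $\Xi X(U)\to\Omega^{U'}\Xi X(U\oplus U')$ is induced by an
inclusion of complete universes, so it is an isomorphism.  Up to weak
equivalence this map is a sequential homotopy colimit of loop maps, so
other base points cause no difficulty.  Hence $\sh^W\Xi X$ is an
$\Omega$-$G$-spectrum.  Taking the colimit over $U$ likewise identifies
$\eta_*$ with the map induced by an inclusion of complete universes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The functor $\sh^W$ from rings to $G$-spectra has left adjoint
$\bP(F_WS^0\sma-)$.  Apply this left adjoint to the generating
cofibrations and acyclic cofibrations, obtaining sets $I$ and $J$.  By
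the transfer theorem \cite[11.3.2]{Hirschhorn}, the model structure
exists if $I$ and $J$ permit the small object argument and every
relative $J$-cell complex is a weak equivalence.

Relative $I$-cell complexes are h-cofibrations by Lemma~\ref{lem:bar}.
By compactness, the small object argument therefore applies to $I$, with
sequential colimits.  Relative $J$-cell complexes are then retracts of
relative $I$-cell complexes, so it applies to $J$ too.

Let $j\colon R\to R'$ be a relative $J$-cell complex.  It has the left
lifting property with respect to fibrations.  Since $\Xi R$ is a fibrant
ring, there is a map $r\colon R'\to\Xi R$ with $rj=\eta_R$.  The maps
$\eta_{R'}$ and $(\Xi j)r$ agree on $R$.  Lifting against the fibration
$(\Xi R')^{[0,1]}\to\Xi R'\times\Xi R'$ shows that they are homotopic.
Thus $rj$ and $(\Xi j)r$ are weak equivalences, and hence so are $r$
and $j$.

The small object argument for $I$ gives the description of the cofibrant
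objects.  The structure is topological because cotensors of rings are
formed in $G$-spectra and commute with $\sh^W$.
\end{proof}

\begin{defn}
Let $T$ be a continuous functor from rings to $G'$-spectra, for some
compact Lie group $G'$.  We call $T$ \emph{cellular} if it preserves
colimits of sequences of cell attachments and, for each cell attachment
$R\to R'=|R_\bullet|$:
\begin{itemize}
\item $TR_\bullet$ is split and the canonical map $|TR_\bullet|\to TR'$
is an isomorphism;
\item $TR\to TR'$ is an h-cofibration.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:reduce}
Let $\alpha$ be a natural transformation between cellular functors.  If
$\alpha$ is a weak equivalence on $\bP X$ for all $W$-elementary $X$,
then it is a weak equivalence on all $W$-cofibrant rings.
\end{lem}

\begin{proof}
Let $\bS=R^0\to R^1\to\dotsb$ be a sequence of cell attachments.  We
show by induction on $j$ that $\alpha$ is a weak equivalence on
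$R^j\sma\bP X$ for all $W$-elementary $X$.  The case $j=0$ is the
hypothesis.  The map $R^j\sma\bP X\to R^{j+1}\sma\bP X$ is a cell
attachment, and its simplicial ring has terms
$R^j\sma\bP(X\vee A^{\vee k}\vee C)$.  The inductive hypothesis applies
to each term, and realization gives the inductive step.  Now take $X=*$
and pass to the colimit and to retracts.
\end{proof}

\section{Geometric fixed points and Theorem~\ref{main:model}}\label{sec:geo}

We now deduce Theorem~\ref{main:model} from two lemmas, which are proved
in the next section.  Fix $H<G$, let $N$ be its normalizer, and restrict
all actions to $N$.  The letter $U$ denotes a representation of
$WH=N/H$.

By definition \cite[V.4.3]{MM},
\[
\Phi^HX(U)=\int^V\aJ(V^H,U)\sma X(V)^H,
\]
the coend over $N$-representations with morphism spaces $\aJ(V,V')^H$.
Every $N$-representation is canonically a sum $U\oplus P$ with $P^H=0$,
and
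\[
\aJ(U\oplus P,U'\oplus P')^H=\aJ(U,U')\sma\aI(P,P')^H_+.
\]
The Yoneda lemma in the first variable therefore gives
\begin{equation}\label{eq:phi}
\Phi^HX(U)=\colim_P X(U\oplus P)^H.
\end{equation}
This colimit is over the $N$-representations $P$ with $P^H=0$ and
\emph{all} $H$-equivariant linear isometric embeddings between them.  We
compare it with a colimit over inclusions only.

\begin{cons}
Choose $N$-representations $P_0\subset P_1\subset\dotsb$ with $P_n^H=0$,
whose union $P_\infty$ contains infinitely many copies of every
irreducible $N$-representation without non-zero $H$-fixed vectors.
Define $WH$-spectra
\[
\Theta_nX(U)=X(U\oplus U\otimes P_n)^H,
\]
where $(f,u)\in\aJ(U,U')$ acts by $(f\oplus f\otimes1,u)$.  Let
$\Theta X$ be the colimit of the $\Theta_nX$ and let $\Theta^hX$ be
their telescope.  By \eqref{eq:phi}, we have natural maps
\[
\Theta^hX\xrightarrow{\ \kappa\ }\Theta X\xrightarrow{\ \theta\ }\Phi^HX.
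\]
\end{cons}

At each level, these three functors are colimits of functors
$X\mapsto X(V)^H$, smashed with fixed spaces.  They therefore preserve
wedges, smash products with CW complexes with trivial action, and
pushouts and sequential colimits along h-cofibrations.  It follows that
they preserve h-cofibrations and realizations of split simplicial
spectra.  In particular, they are cellular when restricted to rings.

\begin{lem}\label{lem:homotopical}
The functor $\Theta^h$ preserves all weak equivalences.
\end{lem}

For the second lemma, let $Q$ be a finite group, $V$ an
$(N\times Q)$-representation, and $A$ a based $(N\times Q)$-space.  For a
continuous homomorphism $\sigma\colon H\to Q$, write $(-)^\sigma$ for the
fixed points of its graph, and write $V_\sigma$ for the orthogonal
complement of $V^\sigma$ in $V$.  There are finitely many such $\sigma$.
The group $N\times Q$ permutes them by conjugating graphs, and the
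stabilizer of $\sigma$ in $Q$ is the centralizer $C(\sigma)$ of its
image.

\begin{lem}\label{lem:key}
Let $Y=(F_VA)/Q$.
\begin{enumerate}
\item If $Q$ acts faithfully on $V$, then $\kappa_Y$ is a weak
equivalence.
\item If $C(\sigma)$ acts faithfully on $V^\sigma$ for every $\sigma$,
then $\theta_Y$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:compare}
Let $R$ be a $W$-cofibrant ring.  Then $\kappa_R$ is a weak equivalence.
If the restriction of $W$ to $H$ contains the regular representation of
$\pi=\pi_0H$, then $\theta_R$ is also a weak equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:reduce}, we may assume that $R=\bP X$ with
$X=\bigvee_iF_{V_i}A_i$ and each $V_i$ containing $W$.  Then $R$ is a
wedge of spectra $(F_VA)/Q$, with
\[
Q=\prod_i\Sigma_{n_i},\qquad V=\bigoplus_iV_i\otimes\bR^{n_i},\qquad
A=\bigwedge_iA_i^{(n_i)},
\]
and $n=\sum n_i$ finite.  The permutation representation $\bR^n$ of $Q$
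is faithful and $V$ contains $W\otimes\bR^n$, so
Lemma~\ref{lem:key}(1) applies.

Under the additional hypothesis, $V$ contains $\bR[\pi]\otimes\bR^n$ as
an $(H\times Q)$-representation.  Each $\sigma$ factors through $\pi$,
and
\[
v\longmapsto\sum_{g\in\pi}g\otimes\sigma(g)v
\]
is a $C(\sigma)$-equivariant injection $\bR^n\to V^\sigma$.  So
Lemma~\ref{lem:key}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:model}]
Since $\aH$ is finite, we can choose $W$ with $W^G\ne0$ whose
restriction to each $H\in\aH$ contains $\bR[\pi_0H]$.  We use the
$W$-model structure.  For $H\in\aH$ and a weak equivalence $X\to R$,
consider the square
\[
\begin{CD}
\Theta^hX@>{\theta\kappa}>>\Phi^HX\\
@VVV@VVV\\
\Theta^hR@>{\theta\kappa}>>\Phi^HR.
\end{CD}
\]
The left map is a weak equivalence by Lemma~\ref{lem:homotopical}.  If
$R$ is a cofibrant ring, the bottom map is a weak equivalence by
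Proposition~\ref{prop:compare}.  If $X$ is also a cofibrant ring, so is
the top map, which proves~(2).

For (1), a cofibrant $G$-spectrum $X$ is a retract of the colimit of a
sequence of h-cofibrations, starting from $*$, whose quotients are
wedges of spectra $F_VA$.  Lemma~\ref{lem:key} with $Q=1$ and the five
lemma show that the top map is again a weak equivalence.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:homotopical} and~\ref{lem:key}}
\label{sec:proofs}

The first proof is the standard identification of geometric homotopy
groups; compare \cite[V.4.12--16]{MM}.

\begin{proof}[Proof of Lemma~\ref{lem:homotopical}]
Let $H<M<N$ and $k\geq0$.  As $U$ runs through a complete $WH$-universe
and $n$ increases, the representations $Z=U\oplus U\otimes P_n$ exhaust a
complete $N$-universe.  We claim that restriction to $H$-fixed points is
a bijection
\[
[S^k\sma S^Z,\,X(Z)\sma S^{P_\infty}]^M\longrightarrow
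[S^k\sma S^U,\,X(Z)^H]^{M/H}.
\]
Indeed, $S^k\sma S^Z$ is obtained from $S^k\sma S^U$ by attaching
$M$-cells whose isotropy groups $L$ fix a non-zero vector of
$U\otimes P_n$.  For such $L$, the space $P_\infty^L$ is infinite
dimensional, so the $L$-fixed points of $X(Z)\sma S^{P_\infty}$ are
contractible.  This proves the claim.  In the colimit we obtain a
natural isomorphism
\[
\pi_k^M(X\sma S^{P_\infty})\iso\pi_k^{M/H}(\Theta^hX).
\]
The left side is $\colim_n\pi_k^M(\Sigma^{P_n}X)$, which takes weak
equivalences to isomorphisms.  The case $k<0$ follows because $\Theta^h$
commutes with suspension.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
In both parts $Q$ acts faithfully on $V$; in (2), take $\sigma$ trivial.
So $Q$ acts freely on $\aJ(V,Z)\sma A$ away from the base point, for
every $N$-representation $Z$.  The orbit of a non-base point is
$H$-fixed exactly when its stabilizer in $H\times Q$ is the graph of
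some $\sigma$.  The preimage of $Y(Z)^H$ is therefore a finite union of
closed subspaces that meet only in the base point, and
\begin{equation}\label{eq:quot}
Y(Z)^H=\Bigl(\bigvee_\sigma\aJ(V,Z)^\sigma\sma A^\sigma\Bigr)/Q.
\end{equation}
Take $Z=U\oplus P$ with $P^H=0$.  An embedding fixed by the graph of
$\sigma$ sends $V^\sigma$ into $U$ and $V_\sigma$ into $P$.  Hence
\begin{equation}\label{eq:level}
Y(U\oplus P)^H=\Bigl(\bigvee_\sigma\aJ(V^\sigma,U)\sma A^\sigma\sma
\aI(V_\sigma,P)^\sigma_+\Bigr)/Q.
\end{equation}
In particular, the maps $\Theta_nY\to\Theta_{n+1}Y$ are levelwise closed
embeddings.  Compact subsets of the colimit then lie in a finite stage,
which proves~(1).

Formula~\eqref{eq:level} with $P=U\otimes P_\infty$ describes
$\Theta Y(U)$.  To describe $\Phi^HY(U)$, we show that the colimit of
$\aI(V_\sigma,P)^\sigma$ over the category in~\eqref{eq:phi} is a point.
It is non-empty: regarded as an $H$-representation through the graph,
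$V_\sigma$ embeds in some $N$-representation, and its image is
orthogonal to the $H$-fixed part.  Two embeddings, into $P$ and $P'$,
are identified in the colimit by the $H$-isometry of $P\oplus P'$ that
exchanges their images.  Thus
\begin{equation}\label{eq:philevel}
\Phi^HY(U)=\Bigl(\bigvee_\sigma\aJ(V^\sigma,U)\sma A^\sigma\Bigr)/Q,
\end{equation}
and $\theta$ forgets the last factor in~\eqref{eq:level}.

For (2), it suffices to show that $\theta$ is an equivariant homotopy
equivalence at each level $U$ with $U^N\ne0$.  Put $P=U\otimes P_\infty$,
so that $P\iso P_\infty$, and consider the projection
\[
p\colon E=\coprod_\sigma\aI(V^\sigma,U)\times\aI(V_\sigma,P)^\sigma
\longrightarrow B=\coprod_\sigma\aI(V^\sigma,U).
\]
It is enough to find an $(N\times Q)$-equivariant section $s$ of $p$ and
an equivariant homotopy over $B$ from the identity to $sp$.  These carry
along the Thom space and $A^\sigma$ coordinates and pass to $Q$-orbits,
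giving a homotopy inverse to $\theta$.

The space $B$ is compact, and the hypothesis of (2) ensures that $Q$
acts freely on it.  Let $\xi$ be the $(N\times Q)$-vector bundle over
$B$ with fiber $V_\sigma$ on the summand indexed by $\sigma$.  Then
$\xi/Q$ is an $N$-vector bundle over $B/Q$, so it embeds isometrically
in a product bundle with fiber some $N$-representation $Z$.  Pulling
back to $B$ gives an equivariant family of embeddings
$s_b\colon V_\sigma\to Z$, for $b\in\aI(V^\sigma,U)$.  The graph of
$\sigma$ fixes $b$, so it fixes $s_b$.  In particular, the image of
$s_b$ is orthogonal to $Z^H$.  We may therefore assume that $Z^H=0$ and
$Z\subset P$.  Then $s$ is the required section.

Identify $P$ with $P\otimes\bR^\infty$ so that $Z$ lies in the first
summand.  A path of isometries from the identity of $\bR^\infty$ to the
shift gives a path of $N$-equivariant embeddings $j_t\colon P\to P$ with
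$j_0=1$ and $j_1(P)\perp Z$.  The required homotopy is
$(b,g)\mapsto(b,j_tg)$, followed by
\[
(b,g)\longmapsto\bigl(b,\ (\cos t)\,j_1g+(\sin t)\,s_b\bigr),
\qquad 0\le t\le\pi/2.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{main:model}.

\begin{example}\label{ex:fail}
Let $G=H=C_2$, $X=F_{\bR}S^0$, and $Y=X^{(2)}/\Sigma_2$.  Then $Y$ is a
summand of the positive cofibrant ring $\bP X$.  Formulas
\eqref{eq:level} and \eqref{eq:philevel} give
\[
\Theta Y\simeq Y\vee(X\sma\bR P^\infty_+),\qquad \Phi^GY=Y\vee X.
\]
So $\theta$ is not a weak equivalence on $\bP X$, and the positive model
structure does not satisfy Theorem~\ref{main:model}.  The missing
$\bR P^\infty$ is the space $BWK$ for $K=1$ in Theorem~\ref{main:tds}.
\end{example}

\section{The multiplicative tom Dieck splitting (Theorem~\ref{main:tds})}
\label{sec:tds}

In this section $G$ is finite and $\Theta$ is formed for $H=G$.  The
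pairings
\[
X(V)^G\sma X'(V')^G\to(X\sma X')(V\oplus V')^G
\]
make each $\Theta_n$, and hence $\Theta$, lax symmetric monoidal.  They
also define the monoidal structure of $\Phi^G$, so $\theta$ is monoidal.
Non-equivariant rings carry the positive model structure.  We construct
the splitting as a point-set map into $\Theta\epsilon^*R$ and check it
on free rings.

The map is built from norms, which rescale suspension coordinates, so we
first account for this.  For $c>0$, let $\lambda_c$ be precomposition
with the symmetric monoidal automorphism $(f,u)\mapsto(f,cu)$ of $\aJ$.
If $R$ is a ring with unit maps $\iota\colon S^U\to R(U)$, then
$\lambda_cR$ has the same spaces and products as $R$, with unit
$u\mapsto\iota(cu)$.  The formula $(f,u)\mapsto(f,cu)$ also defines an
isomorphism $F_VA\iso\lambda_cF_VA$, so $\lambda_c$ preserves cofibrant
rings.

For $c\leq1$, the spaces of paths $[c,1]\to R(U)$ form a ring, with the
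pointwise product and with unit $u\mapsto(t\mapsto\iota(tu))$.
Evaluation at the two endpoints gives a natural zigzag of level
equivalences of rings
\begin{equation}\label{eq:scale}
\lambda_cR\simeq R.
\end{equation}

\begin{cons}
For a $G$-orbit $O$, let $\tilde\bR[O]$ be the orthogonal complement of
the fixed line in $\bR[O]$, and put
\[
E_O=\aI(\tilde\bR[O],P_\infty)^G,\qquad B_O=E_O/\Aut_G(O),\qquad
\lambda_O=\lambda_{|O|^{-1/2}}.
\]
The space $E_O$ is contractible and $\Aut_G(O)$ acts freely on it, so
$B_{G/K}$ is a model for $BWK$.  Extend each $e\in E_O$ to an embedding
$\hat e\colon\bR[O]\to\bR\oplus P_\infty$ by sending
$|O|^{-1/2}\sum_{o\in O}o$ to $1$.

Let $R$ be a non-equivariant ring and $x\in R(U)$.  By commutativity,
the power $x^O\in R(U\otimes\bR[O])$ is fixed by all permutations of
$O$.  Define
\[
\nu_e(x)=(1\otimes\hat e)_*(x^O)\in\Theta\epsilon^*R(U).
\]
This formula is $O(U)$-equivariant and multiplicative, and it sends
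$\iota(u)$ to $\iota(|O|^{1/2}u)$.  It therefore defines a ring map
$\lambda_OR\to\Theta\epsilon^*R$.  This map depends continuously on $e$,
and only on the image of $e$ in $B_O$.  Letting $O$ run over the
isomorphism classes of orbits, we obtain a natural ring map
\[
\alpha\colon DR:=\bigwedge_{[O]}\lambda_OR\otimes B_O
\longrightarrow\Theta\epsilon^*R.
\]
\end{cons}

\begin{prop}\label{prop:alpha}
The map $\alpha$ is a weak equivalence for every cofibrant $R$.
\end{prop}

\begin{proof}
The functor $D$ preserves colimits, and $D\bP X=\bP(dX)$ with
$dX=\bigvee_{[O]}\lambda_OX\sma B_{O+}$.  Since $d$ preserves wedges and
mapping cylinders, Lemma~\ref{lem:bar} shows that $D$ is cellular.  So
is $\Theta\epsilon^*$.  By Lemma~\ref{lem:reduce}, we may assume that
$R=\bP X$, where $X=\bigvee_{i\in I}F_{V_i}L_{i+}$, each $V_i\ne0$, and
each $L_i$ is a point or a sphere.

Both sides decompose over the isomorphism classes of finite $G$-sets
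$S$.  For the source, $\Aut_G(S)$ is a product of wreath products
$\Sigma_{n_O}\wr\Aut_G(O)$, and so
\[
D\bP X=\bigvee_{[S]}\Bigl(\bigwedge_{O\in S/G}\lambda_OX\sma E_{O+}\Bigr)
\Big/\Aut_G(S).
\]
For the target, $\Sigma_n$ acts freely on each level of $X^{(n)}$ away
from the base point, so the argument for~\eqref{eq:quot} applies.  A
conjugacy class of homomorphisms $G\to\Sigma_n$ is an isomorphism class
of $G$-sets with $n$ elements, and the centralizer is the automorphism
group.  Writing $X^{(S)}$ for the smash power indexed on $S$, we get
\[
\Theta\epsilon^*\bP X=\bigvee_{[S]}\Theta(X^{(S)})/\Aut_G(S).
\]
The map $\alpha$ is multiplicative, so it respects these decompositions.

Fix $S$ and a level $U\ne0$.  For a function $i\colon S/G\to I$, put
\[
V^i=\bigoplus_OV_{i(O)},\qquad L^i=\prod_OL_{i(O)},\qquad
E^i=\aI\Bigl(\bigoplus_OV_{i(O)}\otimes\tilde\bR[O],\,
U\otimes P_\infty\Bigr)^G.
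\]
Use the isomorphisms $F_V\iso\lambda_OF_V$ above, which cancel the
rescaling in $\nu_e$.  Then the $S$ summand of $\alpha$ at level $U$ is
the quotient by $\Aut_G(S)$ of the map
\[
\bigvee_i\aJ(V^i,U)\sma\Bigl(L^i\times\prod_OE_O\Bigr)_+\longrightarrow
\bigvee_i\aJ(V^i,U)\sma(L^i\times E^i)_+
\]
that sends $(f,u,l,(e_O))$ to $(f,u,l,\bigoplus_Of_O\otimes e_O)$, where
$f_O$ is the restriction of $f$ to $V_{i(O)}$.  This is the map of Thom
spaces induced by pulling back a vector bundle along
\[
\coprod_i\aI(V^i,U)\times L^i\times\prod_OE_O\longrightarrow
\coprod_i\aI(V^i,U)\times L^i\times E^i.
\]
The latter map is a homotopy equivalence, because $E_O$ and $E^i$ are
contractible.  The group $\Aut_G(S)$ acts freely on its target, as noted
above, and hence on its source.  Its source and target are built from
increasing unions of compact smooth manifolds, so their orbit spaces
have CW homotopy type.  The map of orbit spaces is therefore a homotopy
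equivalence, and so is the induced map of Thom spaces.  Thus $\alpha$ is
an equivalence at every level $U\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:tds}]
Let $R$ be cofibrant.  Since $\epsilon^*$ preserves cell attachments,
$\epsilon^*R$ is cofibrant for $W=\bR$, and it represents
$L\epsilon^*R$.  Let $\tilde R\to\epsilon^*R$ be a functorial cofibrant
approximation for $W=\bR[G]$.  We have natural ring maps
\[
DR\xrightarrow{\ \alpha\ }\Theta\epsilon^*R\longleftarrow\Theta\tilde R
\xrightarrow{\ \theta\ }\Phi^G\tilde R.
\]
The outer maps are weak equivalences by Propositions~\ref{prop:alpha}
and~\ref{prop:compare}.  The middle map is a weak equivalence by
Lemma~\ref{lem:homotopical}, because Proposition~\ref{prop:compare}
shows that $\kappa$ is a weak equivalence on both $\tilde R$ and
$\epsilon^*R$.

By Theorem~\ref{main:model}, $\Phi^G\tilde R$ represents
$L\Phi^G(L\epsilon^*R)$.  Each $\lambda_OR$ is cofibrant and each $B_O$
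is a CW complex, so by~\eqref{eq:scale}, $DR$ represents
$R\otimes^L\coprod_{(K)}BWK$.
\end{proof}

\end{document}
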